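# Hardness of learning to generate noisy parities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of learning a sampler for the distribution $(x,\langle s,x\rangle+e)$ over $\mathbb F_2$, where $x$ is uniform, $s$ is unknown and $e$ is a noise bit of constant rate $\eta$. Learning to *evaluate* this distribution has been known since 1994 to be as hard as learning parity with noise (LPN), but that argument does not apply to samplers. We prove that if LPN is hard at noise rate $\eta^2$, then no efficient algorithm learns a sampler to inverse polynomial total variation error. If LPN is hard at some inverse polynomial noise rate, the same holds for every constant error below $\eta(1-2\eta)$. The second result follows from a sharp statement: no efficient algorithm can produce even one new example that is more reliable, by a constant, than the sum of two old ones. As a consequence, one $T$ gate makes generative modeling of Clifford circuits hard.

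## 1. Introduction

A probability distribution can be learned in two senses, both formalized by Kearns, Mansour, Ron, Rubinfeld, Schapire and Sellie [9]. Given independent samples, the learner may be asked for an *evaluator*, which approximates the probability of a given point. It may instead be asked for a *generator*, which produces further samples. The second task is the one performed by generative models. Hardness of one task need not transfer to the other [9, 11].

The standard example of a distribution that is hard to learn is the noisy parity distribution. An evaluator for it predicts the parity on new inputs, so finding one is as hard as the LPN problem. Kearns et al. [9] used this to show that probabilistic finite automata are hard to learn with an evaluator. Hinsche et al. [6] used it to show the same for the output distributions of Clifford circuits with one $T$ gate, although circuits without that gate are easy to learn. They left open the corresponding question for generators. The difficulty is that a generator chooses its own inputs $x$. It supplies only more noisy equations, and LPN is believed to be hard with any polynomial number of equations.

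Hardness results for generators have instead relied on distributions that contain a cryptographic object, such as a pseudorandom function [6, 9] or a signature [4, 8]. See also [12] for a recent result on Ising models. These constructions need a model class rich enough to compute or verify that object. To our knowledge, hardness of generating noisy parities had not been derived from LPN.

Our main contribution is such a derivation. For every fixed $\eta\in(0,1/2)$, hardness of LPN at the constant rate $\eta^2$ rules out generators with error $n^{-c}$, for every $c>0$. Hardness of LPN at an inverse polynomial rate rules out every constant error below $\eta(1-2\eta)$. Both results hold on average over the secret and place no restriction on the form of the generator.

The reduction eliminates coordinates of the secret in successive rounds, as in the algorithm of Blum, Kalai and Wasserman [3]. That algorithm, and Lyubashevsky's method of creating new examples [10], add examples together and so increase the noise. We show that a successful learner would replenish the examples with almost no increase. We use the random self-reducibility of LPN [2], and an overlap calculation of the kind used for $U$-statistics [7]. Our control of the noise adapts the argument that functions preserving positive definiteness have nonnegative finite differences. This idea goes back to Schoenberg [13], and is related to the theorem of FitzGerald and Horn [5] on fractional entrywise powers. All the facts of this kind that we need are proved below.

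Section 2 defines the problem, and Section 3 states the results and outlines the proof. Section 4 analyzes the noise in a new example. Section 5 shows that new examples are nearly independent, and completes the reduction. Section 6 treats other models, and Section 7 concludes.

### Notation

Vectors are over $\mathbb F_2$. The *bias* of a random bit $e$ is $\mathbb E(-1)^e$, and the *empirical bias* of $z\in\mathbb F_2^k$ is $r(z)=k^{-1}\sum_i(-1)^{z_i}$. We fix $\eta\in(0,1/2)$ and put $\beta=1-2\eta$. We write $u_+=\max(u,0)$. "Efficient" refers to randomized circuits of polynomial size. We ignore the exponentially small error made in sampling a bit of a given real bias.

## 2. Background and problem formulation

### 2.1. Learning with a generator

For $s\in\mathbb F_2^n$ and $t\in[0,1]$, let $P_{s,t}$ be the law of $(x,\langle s,x\rangle+e)$, where $x$ is uniform and $e$ is an independent bit of bias $t$.

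A *generator learner* is an efficient algorithm that receives $m=\mathrm{poly}(n)$ samples from $P_{s,\beta}$ and outputs a randomized circuit $G$. Its *error* is the expected total variation distance between the output law of $G$ and $P_{s,\beta}$. The expectation is over a uniform $s$, the samples and the learner's coins. A learner in the sense of [9], with total variation accuracy $\varepsilon'$ and failure probability $\delta'$, has error at most $\varepsilon'+\delta'$.

### 2.2. Forging one example

A *forger* $F$ is an efficient algorithm that receives samples $(x_1,y_1),\dots,(x_m,y_m)$ from $P_{s,\beta}$, with $s$ uniform, and outputs one pair $(x,y)$. Its *advantage* is
$$
\mathrm{Adv}_n(F)=\mathbb E\Big[\mathbf 1\{x\notin\{0,x_1,\dots,x_m\}\}\,(-1)^{y+\langle s,x\rangle}\Big].
$$
Adding the first two samples gives advantage $\beta^2-o(1)$. The function inside the expectation takes values in $[-1,1]$. Hence running a learner of error $\varepsilon$, and drawing one sample from its generator, gives a forger with
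$$
\mathrm{Adv}_n(F)\ge\beta-2\varepsilon-(m+1)2^{-n}. \tag{1}
$$

## 3. Method and theoretical guarantees

### 3.1. Assumptions

We say that *LPN is hard at rate $\gamma(d)$* if, for uniform $s\in\mathbb F_2^d$, every efficient test has negligible advantage in distinguishing polynomially many samples of $P_{s,1-2\gamma(d)}$ from uniform samples. We use two standard forms of this assumption [1, 2].

**(A1) Constant noise.** LPN is hard at rate $\eta^2$.

**(A2) Inverse polynomial noise.** For some $c>0$, LPN is hard at rate $d^{-c}$.

### 3.2. Statement of main result

**Theorem 1.** *Let $F$ be any forger.*

*(a) Under (A1), for every $c>0$ we have $\mathrm{Adv}_n(F)<\beta-n^{-c}$ for all large $n$.*

*(b) Under (A2), $\limsup_n \mathrm{Adv}_n(F)\le\beta^2$.*

Combining the theorem with (1) gives the result on learning.

**Corollary 1.** *Consider any generator learner for noisy parities of rate $\eta$.*

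*(a) Under (A1), for every $c>0$ its error exceeds $n^{-c}$ for all large $n$.*

*(b) Under (A2), its error is at least $(\beta-\beta^2)/2-o(1)=\eta(1-2\eta)-o(1)$.*

**Remarks.** (a) The constant $\beta^2$ in Theorem 1(b) is attained by adding two samples.

(b) The uniform distribution is a generator with error $(1-2\eta)/2$. Corollary 1(b) is within a factor $2\eta$ of this, so it is asymptotically tight as $\eta\to1/2$.

(c) The proof only runs $F$ on classical inputs. It therefore covers quantum learners and quantum generators, provided the assumptions are made against quantum circuits.

### 3.3. The symmetrized forger

Suppose that the theorem fails. Then one of the following holds for infinitely many $n$, and we restrict attention to those $n$.

- **Case (a):** (A1) holds and $\mathrm{Adv}_n(F)\ge\beta-n^{-c}$. We set $\gamma(d)=\eta^2$.
- **Case (b):** (A2) holds with exponent $c$, and $\mathrm{Adv}_n(F)\ge\beta^2+g$ for a constant $g\in(0,\beta-\beta^2)$. We set $\gamma(d)=d^{-c}$.

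Define
$$
d=\lfloor\sqrt n/2\rfloor,\quad k=n+1-2d,\quad \ell=\lfloor d^{\min(1,c)/20}\rfloor,\quad \delta=\ell^{-2},\quad a=1-2\gamma(d).
$$
For large $n$ we have $k\ge d^2$ and
$$
a\ \ge\ 1-2\eta^2\ \ge\ \frac{2\beta}{1+\beta^2}\ >\ \beta. \tag{2}
$$
Also $d^{-1/8}=o(\delta)$. In case (a), $n^{-c}=o(\delta)$, and in case (b), $\gamma(d)=o(\delta^2)$. Implicit constants may depend on $\eta,c,g$ and $F$. We will solve LPN in dimension $\ell$ with a circuit of size $\mathrm{poly}(n)=\mathrm{poly}(\ell)$, contradicting the assumption.

Given a nonzero *anchor* $w\in\mathbb F_2^{n+1}$ and inputs $v_1,\dots,v_m\in\mathbb F_2^{n+1}$, choose $M$ uniformly among invertible matrices with $Mw=(0,\dots,0,1)$. Define
$$
\Phi(w;v_1,\dots,v_m)=M^{-1}F(Mv_1,\dots,Mv_m).
$$
Call the output *fresh* if it differs from $0$, from $w$, and from every $v_i$ and $v_i+w$. The algorithm $\Phi$ is *equivariant*: applying an invertible linear map to the anchor and all inputs has the same effect, in law, as applying it to the output. Such a map preserves freshness.

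We divide the $n+1$ coordinates into a *reference block* of size $k$, a *work block* of size $d$ and a *mask block* of size $d$. The first work coordinate is the *probe*. In the *standard experiment* $\mathcal E_t$:

- the anchor is $1$ on the reference block and $0$ elsewhere;
- all input bits are independent;
- reference bits have bias $\beta$, the probe has bias $t$, and all other bits are uniform.

Let $r$ denote the empirical bias of the reference block of the output.

The reduction places an unknown LPN instance in the work and mask blocks, and generates the reference block itself. It can therefore observe $r$, and it keeps only fresh outputs with $r$ close to $\beta$. Proposition 1 shows that these outputs have almost the same noise rate as the unknown instance. Proposition 2 shows that they are almost independent, even when they outnumber the original samples. We can then repeatedly discard half of the samples to remove one coordinate of the secret, and replace what was discarded.

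## 4. Analysis of the noise in a forged example

Call $\varphi:[-1,1]\to[0,1]$ *admissible* if it is $d$-Lipschitz and efficiently computable. Write $W=\varphi(r)\mathbf 1_{\rm fresh}$, and let $e'$ be the probe bit of the output. Define
$$
p_\varphi(t)=\mathbb E_{\mathcal E_t}[W],\qquad q_\varphi(t)=\mathbb E_{\mathcal E_t}[W(-1)^{e'}],\qquad \langle f\rangle=\mathbb E_{\mathcal E_0}[f(r)\mathbf 1_{\rm fresh}].
$$
If we accept the output with probability $W$, then $p_\varphi(t)$ is the acceptance probability and $q_\varphi(t)/p_\varphi(t)$ is the bias of an accepted probe bit.

Let $\varphi_*$ equal $1$ when $|r-\beta|\le\delta$, equal $0$ when $|r-\beta|\ge2\delta$, and be linear in between. Let $I$ be the middle half of the interval $[\beta^4,\beta^2]$.

**Proposition 1.** *In either case of Section 3.3, there is a constant $p_0>0$ such that, for large $n$ and uniformly over $t\in I$,*
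$$
p_{\varphi_*}(t)\ge p_0\qquad\text{and}\qquad \frac{q_{\varphi_*}(t)}{p_{\varphi_*}(t)}=t+O(\delta).
$$

The forger was promised to work at only one noise rate. The proposition gives a whole interval of rates, which is needed because the rate drifts during the reduction and cannot be observed.

### 4.1. Key technical results

The following three lemmas are proved in the Appendix. The first says that $\Phi$ cannot detect a noisy coordinate.

**Lemma 1 (Hiding).** *Run $\Phi$ on i.i.d. inputs whose mask block is uniform and independent of the other coordinates, with an anchor that vanishes on the mask block. Let $i$ be a coordinate outside the mask block. Suppose that the non-mask part of an input is an efficiently samplable vector with an independent bit of bias $a$ added to coordinate $i$.*

*Let $f\in[-1,1]$ be an efficiently computable function of the freshness indicator and of the non-mask output coordinates other than $i$. Then replacing input coordinate $i$ by an independent uniform bit changes $\mathbb Ef$ by a negligible amount.*

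We call this replacement *hiding* coordinate $i$. The hypothesis holds whenever the inputs are efficiently samplable and the conditional bias of coordinate $i$, given the others, is efficiently computable and lies in $[-a,a]$. The tests used below all have size bounded by one polynomial, so one negligible function bounds all these errors.

**Lemma 2 (Special values).** *For admissible $\varphi$:*

*(a) $p_\varphi(t)=\langle\varphi\rangle+O(1/d)$ for $0\le t\le a$;*

*(b) $\langle r\rangle=\mathrm{Adv}_n(F)+O(1/d)$;*

*(c) $q_\varphi(0)=O(1/d)$;*

*(d) $q_\varphi(\beta^j)=\langle\varphi\, r^j\rangle+O(1/d)$ for $j=2,4$.*

Recall the divided difference $[t_0,\dots,t_j]q=\sum_i q(t_i)\prod_{i'\ne i}(t_i-t_{i'})^{-1}$.

**Lemma 3 (Positivity).** *Let $\varphi$ be admissible and $j\in\{2,3\}$. If $0\le t_0<\dots<t_j\le a^2$ are separated by a positive constant, then*
$$
[t_0,\dots,t_j]q_\varphi\ge-O(d^{-1/4}).
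$$

### 4.2. Proof of Proposition 1

Put $\kappa=d^{-1/4}$. Lemma 3 at the points $0,t,t'$, together with Lemma 2(c), gives
$$
q_\varphi(t)\le\frac t{t'}\,q_\varphi(t')+O(\kappa) \tag{3}
$$
whenever $0<t<t'\le a^2$ are separated from each other and from zero by a constant.

*The empirical bias rarely exceeds $\beta$.* Take $t=\beta^4$ and $t'=\beta^2$ in (3). By Lemma 2(d),
$$
\langle\varphi\, r^2(r^2-\beta^2)\rangle\le O(\kappa).
$$
Choose $\varphi=(r-\beta)_+$. Since $r^2(r+\beta)\ge2\beta^3$ for $r\ge\beta$, we obtain
$$
\langle(r-\beta)_+^2\rangle=O(\kappa). \tag{4}
$$

*Acceptance in case (a).* By Lemma 2(b), (4) and the Cauchy–Schwarz inequality,
$$
\beta(1-\langle1\rangle)+\langle|r-\beta|\rangle=\beta-\langle r\rangle+2\langle(r-\beta)_+\rangle\le n^{-c}+O(\sqrt\kappa)=o(\delta).
$$
Markov's inequality gives $\langle\varphi_*\rangle=1-o(1)$.

*Acceptance in case (b).* Apply Lemma 3 at $0,\beta^4,\beta^2,a^2$. Replacing $a^2$ by $1$ in the coefficients changes them by $O(\gamma(d))$. After multiplying by a positive constant and using Lemma 2(c), we get
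$$
q_\varphi(\beta^4)-(\beta^2+\beta^4)\,q_\varphi(\beta^2)+\beta^6q_\varphi(a^2)\ge-O(\kappa+\gamma(d)).
$$
We have $q_\varphi(a^2)\le p_\varphi(a^2)$, so Lemma 2(a) and (d) give
$$
\langle\varphi\cdot(\beta^2-r^2)(r^2-\beta^4)\rangle\le O(\kappa+\gamma(d))=o(\delta^2).
$$
Choose $\varphi=\big((\beta^2-r^2)(r^2-\beta^4)\big)_+$, so that $\langle\varphi^2\rangle=o(\delta^2)$. This function is $\Omega(\delta)$ on $[\beta^2+g/2,\ \beta-\delta]$. Hence fresh outputs with $r$ in that interval have probability $o(1)$. By (4), so do fresh outputs with $r>\beta+\delta$.

On the other hand, $\langle r\rangle\ge\beta^2+g-o(1)$. Fresh outputs with $r>\beta^2+g/2$ therefore have probability at least $g/2-o(1)$. It follows that $\langle\varphi_*\rangle\ge g/2-o(1)$.

*The bias of accepted outputs.* In both cases, Lemma 2(a) gives $p_{\varphi_*}(t)\ge p_0$ for a constant $p_0>0$. Write $p=\langle\varphi_*\rangle$ and $q=q_{\varphi_*}$. Since $\varphi_*$ is supported within $2\delta$ of $\beta$, Lemma 2(d) gives
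$$
q(\beta^2)=p\beta^2+O(\delta),\qquad q(\beta^4)=p\beta^4+O(\delta).
$$
For $t\in I$, apply (3) to the pairs $(t,\beta^2)$ and $(\beta^4,t)$. These give $q(t)\le pt+O(\delta)$ and $q(t)\ge pt-O(\delta)$, respectively. Dividing by $p_{\varphi_*}(t)=p+O(1/d)$ completes the proof. ∎

## 5. Independence of forged examples

Let $L=2d-1$. A *pool* is a list of $N\ge2m^2$ pairs $(x_i,y_i)$ with $x_i\in\mathbb F_2^L$. A *trial* on the pool consists of the following steps.

1. Choose a uniformly random ordered tuple of $m$ distinct indices.
2. For each chosen $i$, form an input with $y_i$ in the probe, $x_i$ in the other $L$ work and mask coordinates, and a new reference block $z_i$ of independent bits of bias $\beta$.
3. Run $\Phi$ with the standard anchor.
4. With probability $\varphi_*(r)\mathbf 1_{\rm fresh}$, return the pair $(x',y')$ found in the corresponding coordinates of the output. Otherwise return nothing.

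Suppose that $y_i=\langle s,x_i\rangle+e_i$, where the $x_i$ are independent and uniform and $e=(e_1,\dots,e_N)$ is fixed. For $b\in\mathbb F_2$, let $\pi_b(e)$ be the probability that a trial returns a pair with $y'+\langle s,x'\rangle=b$. This probability includes the randomness of the $x_i$.

**Proposition 2.** *For every $s$ and $e$, the outcomes of $T$ trials on the same pool are within total variation distance $T\,2^{-\Omega(d)}$ of $T$ independent copies of the following outcome: for $b=0,1$, with probability $\pi_b(e)$ return $(x,\langle s,x\rangle+b)$ with $x$ uniform, and otherwise return nothing.*

### 5.1. Proof of Proposition 2

Adding $\langle s,x\rangle$ to the probe fixes the anchor and the reference block. By equivariance, we may therefore take $s=0$.

*Short linear relations.* Call the reference blocks of a trial *good* if no $z_i$ is constant and
$$
\Big|r\Big(\sum_{i\in S}z_i\Big)\Big|<\frac{\beta+\beta^2}2\qquad\text{whenever }2\le|S|\le2L.
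$$
Each such sum has independent coordinates of bias $\beta^{|S|}\le\beta^2$. There are $e^{O(d\log d)}$ sets $S$, and $k\ge d^2$. By Hoeffding's inequality, the blocks are good except with probability $e^{-\Omega(d^2)}$. For the analysis, modify the trial to return nothing when they are not good. This changes each trial, and each $\pi_b$, by at most that amount.

*Conditioning on a few inputs.* Fix the chosen tuple $\tau$, and let $\pi_b^\tau$ be the corresponding conditional value of $\pi_b(e)$. We claim that for any set $J$ of at most $2L$ indices of $\tau$, any values of $x_J=(x_i)_{i\in J}$ and any $\xi\in\mathbb F_2^L$,
$$
\mathbb P\big[\text{the trial returns }(\xi,b)\mid\tau,x_J\big]\le\frac{\pi_b^\tau}{2^L-1}. \tag{5}
$$

To prove this, fix good reference blocks. Condition on acceptance and on the reference block $z'$ and probe bit $b$ of the output, but not yet on $x_J$. Let $\omega_i$ and $\omega'$ be the classes of $(z_i,e_i)$ and $(z',b)$ in the quotient of $\mathbb F_2^{k+1}$ by the vector $(1,\dots,1,0)$.

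Consider the maps $x\mapsto Ax+B\omega$, where $A$ is invertible and $B$ is any linear map from this quotient to $\mathbb F_2^L$. They fix the anchor, the reference block and the probe, and they preserve the law of the inputs. Equivariance shows that the conditional law of $(x_J,x')$ is invariant under them.

By goodness, the vectors $(\omega_i)_{i\in J}$ are linearly independent. There are two possibilities.

- If $\omega'$ is independent of them, then averaging over $B$ shows that $(x_J,x')$ is uniform.
- Otherwise $\omega'=\sum_{i\in S}\omega_i$ for a unique $S\subseteq J$. Acceptance gives $r(z')\ge\beta-2\delta>(\beta+\beta^2)/2$, so goodness forces $|S|\le1$. Freshness then gives $x'+\sum_{i\in S}x_i\ne0$. The maps act transitively on the tuples satisfying this condition, since $A$ prescribes this nonzero vector and $B$ prescribes $x_J$. Thus $(x_J,x')$ is uniform on those tuples.

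In either case, every value of $(x_J,x')$ has conditional probability at most $2^{-L|J|}/(2^L-1)$. Averaging over what was conditioned on, and dividing by the probability $2^{-L|J|}$ of $x_J$, proves (5).

*A second moment bound.* Let $K_b(\xi)$ be the probability, given the entire pool, that a trial returns $(\xi,b)$. Then $\mathbb E\sum_\xi K_b(\xi)^2$ is the probability that two trials return the same pair with second entry $b$.

Let $J$ be the set of indices common to their two tuples. Given the tuples and $x_J$, the trials are independent. Moreover,
$$
\mathbb P(|J|>2L)\le(m^2/N)^{2L}\le2^{-2L}.
$$
The tuples are independent, so (5) gives
$$
\mathbb E\sum_\xi K_b(\xi)^2\le\frac{2^L\pi_b^2}{(2^L-1)^2}+2^{-2L}.
$$
Since $\mathbb E\sum_\xi K_b(\xi)=\pi_b$, it follows that
$$
\mathbb E\sum_\xi\big(K_b(\xi)-2^{-L}\pi_b\big)^2\le5\cdot2^{-2L}.
$$
By Cauchy–Schwarz, the law of one trial given the pool is at expected total variation distance at most $5\cdot2^{-L/2}$ from the stated outcome. Trials are independent given the pool, so these errors add. ∎

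### 5.2. Proof of Theorem 1

Set $N=m^2\ell^{10}$ and $T=\lceil8N/p_0\rceil$.

*One round.* Suppose that the pool consists of independent samples from $P_{s,t}$, with $t\in I$. Averaging over its noise vector $e$ turns a trial into the experiment $\mathcal E_t$. Hence
$$
\mathbb E[\pi_0+\pi_1]=p_{\varphi_*}(t),\qquad \mathbb E[\pi_0-\pi_1]=q_{\varphi_*}(t).
$$
Each $\pi_b(e)$ is the average of $\pi_b^\tau\in[0,1]$ over tuples, and disjoint tuples give independent terms. Thus $\operatorname{Var}\pi_b\le m^2/N=\ell^{-10}$. By Chebyshev's inequality, both $\pi_b$ are within $\delta$ of their means, except with probability $O(\ell^{-6})$.

Run $T$ trials. By Propositions 1 and 2, up to total variation error $O(\ell^{-6})$, the following holds conditionally on $e$. The trials succeed independently with probability at least $3p_0/4$, and return independent samples from $P_{s,t'}$, where $t'=t'(e)=t+O(\delta)$.

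Now fix a coordinate $j$. Keep the first $N$ returned pairs whose $j$th coordinate is zero. The expected number of such pairs is at least $3N$, so there are enough except with probability $e^{-\Omega(N)}$. In each kept pair, replace that coordinate by a new uniform bit and leave the label unchanged. The result is a pool of $N$ independent samples from $P_{s',t'}$, where $s'$ is $s$ with coordinate $j$ set to zero.

*Recovering the secret.* Take LPN samples in dimension $\ell$ at rate $\gamma(\ell)$. Add noise to lower their bias to the midpoint of $I$. Append $L-\ell$ uniform coordinates to each $x$, which pads the secret with zeros.

To find $s_i$, perform one round for each $j\in\{1,\dots,\ell\}\setminus\{i\}$. The total change in bias is $O(\ell\delta)=O(1/\ell)$, so the bias remains in $I$ throughout. In the final pool, the labels have bias at least $\beta^4$ if $s_i=0$, and are uniform if $s_i=1$. Their empirical bias therefore determines $s_i$.

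Repeating this for every $i$ recovers $s$ with probability $1-O(\ell^{-4})$, using a circuit of size $\mathrm{poly}(\ell)$. Testing the recovered secret on further samples distinguishes LPN samples from uniform ones. This contradicts (A1) in case (a) and (A2) in case (b). ∎

## 6. Extensions to other models

Corollary 1 applies to every class that contains the distributions $P_{s,\beta}$.

**Corollary 2.** *For each of the following classes, no efficient algorithm learns a generator with error $n^{-c}$ under (A1), for any $c>0$, or with error $0.1$ under (A2). Here $\eta=\sin^2(\pi/8)$.*

*(a) Output distributions of nearest-neighbor circuits of depth $O(n)$ on a line of $n+1$ qubits, consisting of Clifford gates and one $T$ gate.*

*(b) Layered probabilistic finite automata with two states per layer.*

*(c) Gibbs distributions on $n+1$ binary spins with a single interaction, of constant strength and unrestricted order.*

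*Proof.* Here $\beta=1/\sqrt2$, so $\eta(1-2\eta)=(\sqrt2-1)/4>0.1$. It remains to realize $P_{s,\beta}$ in each class.

For (a), apply Hadamard gates to $n$ qubits and $HTH$ to the remaining qubit, which then has probability $\sin^2(\pi/8)$ of being measured as $1$. Move this qubit along the line with swap gates, applying a CNOT to it from each qubit in the support of $s$.

For (b), the automaton stores the running parity and emits it with noise at the end.

For (c), $P_{s,\beta}(x,y)$ is proportional to $\exp\big(\theta(-1)^{y+\langle s,x\rangle}\big)$, where $\tanh\theta=\beta$. ∎

## 7. Conclusion

Under standard LPN assumptions, noisy parities are hard to learn with a generator, and so are the output distributions of Clifford circuits with one $T$ gate. Under (A2), the best advantage attainable in forging one example is $\beta^2+o(1)$.

Two quantitative questions remain. We do not know whether the rate $\eta^2$ in (A1) can be replaced by $\eta$. We also do not rule out generators with error between $\eta(1-2\eta)$ and the trivial value $(1-2\eta)/2$. Since Theorem 1(b) is sharp, a result in that range would have to use more about a generator than its ability to forge one example.

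## Appendix: Proofs of technical lemmas

### A.1. Proof of Lemma 1

Take $m$ challenge pairs $(u,y)\in\mathbb F_2^d\times\mathbb F_2$, which are either uniform or drawn from $P_{s,a}$. For each pair, sample the non-mask part of an input without its final noise bit. Add $y$ to coordinate $i$, and use $u$ as the mask block. Run $\Phi$ and compute $f$.

If the pairs are uniform, coordinate $i$ is an independent uniform bit. Otherwise the inputs are the original inputs, transformed by the linear map that adds $\langle s,u\rangle$ to coordinate $i$. This map fixes the anchor and every argument of $f$. By equivariance, $f$ then has its original law. The LPN assumption bounds the difference between the two expectations. ∎

### A.2. Proof of Lemma 2

(a) Hide the probe.

(b) The reference coordinates are exchangeable. Hence $\langle r\rangle=\mathbb E_{\mathcal E_0}[\mathbf 1_{\rm fresh}(-1)^{z'_1}]$, where $z'$ is the reference block of the output. Hide reference coordinates $2,\dots,k$. Each input $v$ is now uniform except for its first coordinate, which has bias $\beta$.

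Since $w_1=1$, the first coordinate of $M^{-1}(x,y)$ has the form $y+\langle s,x\rangle$, and $s$ is uniform over the choice of $M$. Given $M$, the vector $Mv$ has law $P_{s,\beta}$. Freshness is exactly the condition $x\notin\{0,x_1,\dots,x_m\}$. The expectation is therefore $\mathrm{Adv}_n(F)$.

(c) Write a vector as $(z,u)$, where $u\in\mathbb F_2^{2d}$ contains the work and mask blocks. The experiment $\mathcal E_0$ is invariant under $(z,u)\mapsto(z,Au+Bz)$, where $A$ is invertible and $B$ annihilates the all-ones vector.

Condition on freshness and on the output block $z'$. If $z'$ is not constant, averaging over $B$ shows that $u'$ is uniform. If $z'$ is constant, freshness forces $u'\ne0$, and averaging over $A$ shows that $u'$ is uniform on nonzero vectors. In both cases the probe has bias at most $1/(2^{2d}-1)$ in absolute value.

(d) Let $\mathcal E'$ be obtained from $\mathcal E_0$ by giving the first $j$ work coordinates bias $\beta$ and setting their anchor entries to $1$. Let $\chi$ be the product of the signs of these $j$ output bits. We compute $\mathbb E_{\mathcal E'}[W\chi]$ in two ways.

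First, change basis by replacing the probe with the sum of the $j$ coordinates. The new probe has bias $\beta^j$. Its anchor entry is $0$, because $j$ is even. Hide work coordinates $j,j-1,\dots,2$, in that order. When coordinate $i$ is hidden, the information available about it is its sum with an independent bit of bias $\beta^{j-i+1}$. Its conditional bias is therefore
$$
\frac{\beta+\lambda}{1+\beta\lambda},\qquad\lambda=\pm\beta^{j-i+1}.
$$
This lies in $[0,2\beta/(1+\beta^2)]$, so Lemma 1 applies by (2).

Next add the first reference coordinate to each hidden coordinate. This preserves the input law and the statistic, and restores the standard anchor. Hence $\mathbb E_{\mathcal E'}[W\chi]$ is negligibly close to $q_\varphi(\beta^j)$.

Second, the $k+j$ biased coordinates of $\mathcal E'$ are exchangeable. Let $\tilde r$ be their empirical bias in the output. We have $|r-\tilde r|\le2j/k$, so replacing $\varphi(r)$ by $\varphi(\tilde r)$ costs $O(d/k)=O(1/d)$. By exchangeability, we may then replace $\chi$ by its average over all $j$-tuples of distinct biased coordinates. That average is $\tilde r^j+O(1/k)$. Therefore
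$$
\mathbb E_{\mathcal E'}[W\chi]=\mathbb E_{\mathcal E'}[Wr^j]+O(1/d).
$$
Finally, hide all $j$ work coordinates and restore the anchor as before. This shows that $\mathbb E_{\mathcal E'}[Wr^j]$ is negligibly close to $\langle\varphi\,r^j\rangle$. ∎

### A.3. Proof of Lemma 3

Write $q=q_\varphi$. We first show that for $j\in\{1,2,3\}$, $t\ge0$ and $h>0$ with $t+jh\le a^2$,
$$
\Delta_h^jq(t):=\sum_{i=0}^j(-1)^{j-i}\binom ji\,q(t+ih)\ge-O(1/d). \tag{6}
$$

*An experiment with correlated work bits.* For each *type* $\sigma\in\{0,1\}^j$, reserve $\lfloor d/8\rfloor$ work coordinates. For each input, draw independent uniform bits $g_0,g_1$ and fill the reserved coordinates according to one of the following alternatives.

- With probability $t/a^2$, set them all to $g_0$.
- For each $i\le j$, with probability $h/a^2$, set every coordinate of type $\sigma$ to $g_{\sigma_i}$.
- With the remaining probability, make them independent and uniform.

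Then add an independent bit of bias $a$ to each reserved coordinate. The other coordinates and the anchor are as in $\mathcal E_0$.

Consider two distinct reserved coordinates whose types agree in $i$ positions. Their sum has bias $t+ih$, and either one of them is uniform and independent of the sum. Hide all other reserved coordinates, and change basis in the work block so that this sum is the probe. The result is $\mathcal E_{t+ih}$. Thus, in the correlated experiment, the expectation of $W$ times the product of the two output signs is negligibly close to $q(t+ih)$.

Let $S$ be the average, over reserved coordinates, of the output sign multiplied by $(-1)^{\sigma_1+\dots+\sigma_j}$, where $\sigma$ is the type of the coordinate. The diagonal terms of $S^2$ have total weight $O(1/d)$. Expanding the square gives
$$
0\le\mathbb E[WS^2]=2^{-j}\Delta_h^jq(t)+O(1/d),
$$
which proves (6).

*Unequally spaced points.* Set $h=d^{-1/4}$. Round each $t_i$ to a multiple $t_i'$ of $h$, downward if its coefficient in the divided difference is positive and upward otherwise. The coefficient of $t_j$ is positive, so for large $d$ the rounded points remain ordered and lie in $[0,a^2]$.

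The case $j=1$ of (6) says that $q$ is nondecreasing up to $O(1/d)$. Rounding changes the coefficients by $O(h)$, and $|q|\le1$. Hence
$$
[t_0,\dots,t_j]q\ge[t_0',\dots,t_j']q-O(h).
$$

A divided difference at grid points is a convex combination of divided differences at consecutive grid points. Indeed, if $u$ is an omitted grid point between $t_0'$ and $t_j'$, then
$$
[t_0',\dots,t_j']q=\frac{u-t_0'}{t_j'-t_0'}\,[t_0',\dots,t_{j-1}',u]q+\frac{t_j'-u}{t_j'-t_0'}\,[u,t_1',\dots,t_j']q,
$$
and the assertion follows by induction on $t_j'-t_0'$. By (6), each consecutive divided difference is at least $-O(1/(dh^j))\ge-O(d^{-1/4})$. ∎
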